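\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathsf{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Map}{\mathrm{Map}}

\begin{document}
\title{Thin Fillers and Contractible Shapes:\\
the Street--Roberts Theorem for General Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when $\omega$-categories can be defined by Dakin's
axioms for thin elements on a finitely generated family of
loop-free shapes closed under faces and cones. This is possible
exactly when every shape in the family is a retract of its cone,
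and the criterion is the same for strict $\omega$-categories and
for $(\infty,\infty)$-categories. The condition is sufficient
without any finiteness hypothesis. It holds for all shapes built
by Gray products, joins and suspensions, and fails for a square
pyramid. A cubical form of the sufficiency theorem is also proved.
\end{abstract}

\section*{Introduction}

A $T$-complex in the sense of Dakin \cite{Dak} has no composition
operations. Some of its elements are declared thin, each horn has
a unique thin filler, and composites appear as the missing faces
of horns. Simplicial and cubical $T$-complexes are both equivalent
to $\omega$-groupoids \cite{Ash,BH}. Jones \cite{Jon} showed that
the choice of shape matters little: the equivalence holds for
large classes of shellable polyhedral cells.

For $\omega$-categories only some horns can be filled, and the
corresponding theorems have been found one shape at a time. The
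simplicial case is the Street--Roberts conjecture \cite{Str},
proved by Verity \cite{Ver}. The cubical case was asked for by
Higgins at the end of \cite{Hig} and obtained by Steiner
\cite{St06}. Their weak forms are due to Loubaton \cite{Lou} for
simplices and, by comparison with simplices, to the authors of
\cite{CKM,DKM} for cubes. For other shapes, Campion \cite{Cam} and
Gepner and Heine \cite{GH} describe higher categories as
presheaves on which \emph{all} functors between shapes act, so
that composition is part of the data. Chanavat and Hadzihasanovic
\cite{CH} define weak higher categories by filler conditions on
very general shapes, but do not identify them there with the usual
ones.

We ask what becomes of Jones's theorem in the directed case. Our
$T$-complexes have only faces and thin elements, and obey two
axioms which read the same for every shape. Call a shape
\emph{contractible} if it is a retract of its lax cone. We prove
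that, on any family of contractible shapes closed under faces and
cones, $T$-complexes of sets are equivalent to strict
$\omega$-categories and saturated $T$-complexes of spaces are
equivalent to $(\infty,\infty)$-categories. If the family is
generated by shapes of bounded dimension, then contractibility is
also necessary for either equivalence (Theorem \ref{main}). So,
unlike the groupoid theorem, the directed theorem can fail for a
convex polytope of dimension three (Proposition \ref{pyramid}).
For families closed under cylinders we obtain the strict
equivalence by adding one axiom (Theorem \ref{cyl}). Higgins's
question concerns the smallest of these families.

The simplicial theorems of Verity and Loubaton are used and not
reproved. The new step is a folding theorem (Theorem \ref{fold}).
It is modelled on Theorem 1.4 of \cite{Hig}, which recovers a cube
from its shell and its folded form. We have no connections with
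which to fold, and a contraction takes their place.

\section{Filling the horns of a shape}

By a \emph{complex} we mean a finite strong Steiner complex
\cite{St04}. This is a chain complex $K$ of free abelian groups,
with an augmentation $\epsilon$ and a finite basis whose members
we call \emph{cells}, subject to the following two conditions.
Write $\partial c=\partial^+c-\partial^-c$ for the decomposition
into positive and negative parts. For an $n$-cell $a$ and
$\alpha=\pm$ put $a^\alpha_n=a$,
$a^\alpha_k=\partial^\alpha a^\alpha_{k+1}$ for $k<n$, and
$a_k^\alpha=0$ for $k>n$. First, $\epsilon a_0^\alpha=1$. Second,
the relations $b<a$ for $b$ in $\partial^-a$, and $a<b$ for $b$ in
$\partial^+a$, generate a strict partial order. A \emph{morphism}
is an augmented chain map taking cells to non-negative chains. It
\emph{kills} the cells which it takes to $0$.

A \emph{table} in $K$ is a finitely supported sequence of
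non-negative $k$-chains $x_k^\pm$ with
$\partial x_{k+1}^\alpha=x_k^+-x_k^-$ and $\epsilon x_0^\alpha=1$.
Tables are the arrows of a strict $\omega$-category $\nu K$. The
$k$-source and $k$-target $d_k^\alpha x$ have top entry
$x_k^\alpha$ and the same lower entries as $x$, and
$x\circ_k y=x-z+y$ when $z=d_k^+x=d_k^-y$. Each cell $a$ gives a
table $\at a=(a_k^\alpha)$. The functor $\nu$ is fully faithful.

We work in two settings at once. In the \emph{strict} setting $\C$
is a strict $\omega$-category, ``space'' means set, and an arrow
is \emph{trivial} if it is an identity. In the \emph{weak} setting
$\C$ is an $(\infty,\infty)$-category, that is, a complete Segal
$\Theta$-space, and an arrow is trivial if it is an equivalence.
There limits are homotopy limits, and ``unique'' means that the
space of choices is contractible. We use three known facts.

\begin{enumerate}[(A)]
\item If $K$ is obtained from a subcomplex $K'$ by adding one cell
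$a$, then $\nu K$ is obtained from $\nu K'$ by freely attaching
the arrow $\at a$. This holds in the strict setting by \cite{St04}
and in the weak setting by \cite[Theorem B]{Cam}.

\item If an $n$-cell $a$ occurs in an $n$-dimensional table $x$,
then $x=u_n$, where
\begin{equation}\label{whisker}
u_0=\at a,\qquad u_k=v_k\circ_{k-1}u_{k-1}\circ_{k-1}w_k
\quad(1\leqslant k\leqslant n)
\end{equation}
and $v_k,w_k$ have dimension at most $k$. This is the usual
decomposition of arrows in a free $\omega$-category \cite{Poly}.

\item The tensor product and the join of complexes are complexes
\cite{St04,AM20}, and
\[
(a\otimes b)_k^\alpha=\sum_{i+j=k}a_i^\alpha\otimes b_j^{(-)^i\alpha},
\qquad
(a\star b)_k^\alpha=\sum_{i+j=k-1}a_i^\alpha\star b_j^{(-)^{i+1}\alpha}.
\]
In the second sum $i,j\geqslant-1$, with $a_{-1}^+$ the empty cell
and $a_{-1}^-=0$. Hence, for morphisms $f$ and $g$, the tables
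$(f\otimes g)\at{a\otimes b}$ and $(f\star g)\at{a\star b}$ depend
only on $f\at a$ and $g\at b$.
\end{enumerate}

Let $[a]$ be the smallest subcomplex containing $a$. A
\emph{shape} is a complex of the form $[a]$; we use the same
letter for a shape and its top cell. The \emph{faces} of a shape
$P$ are its subcomplexes $[b]$, and its \emph{facets} are the
faces of codimension one. The subcomplex obtained by removing the
top cell is written $\partial P$. We write $1$ for the point and
$I$ for the arrow, with cells $0,1,e$. The \emph{cone} on $P$ is
$1\star P$ and the \emph{cylinder} is $I\otimes P$. The iterated
cones on a point are the simplices $\Delta^n$, and the iterated
cylinders are the cubes $I^n$.

\begin{lemma}\label{tables}
\begin{enumerate}[\rm (i)]
\item No cell occurs more than once in an entry of a table.
\item A shape has no non-trivial automorphism.
\item The only table of a shape $P$ in which the top cell occurs
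is $\at P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a table of dimension $k\geqslant1$ with top entry $c$,
and let $O$ be a set of pairwise incomparable cells of $c$. Write
$c=c'+c''$, where $c'$ is the part lying strictly below some
member of $O$, and put
\[
y=x_{k-1}^-+\partial c'=x_{k-1}^+-\partial c''.
\]
Suppose that a $(k-1)$-cell $u$ occurs in $\partial^-b$ for some
$b$ in $c'$ or $O$. Then $u$ occurs in no $\partial^+b''$ with
$b''$ in $c''$, since that would give $b''<u<b$. Using the second
formula for such $u$ and the first for all other cells, we get
$y\geqslant\sum_{b\in O}c(b)\,\partial^-b$, where $c(b)$ is the
coefficient of $b$. In particular $y$ is the top entry of a table
of dimension $k-1$.

(i) Take $O=\{b\}$. A repeated cell in dimension $k$ gives one in
dimension $k-1$, and there are none in dimension $0$.

(ii) We show by induction on $k$ that an automorphism fixing $x$
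fixes each cell $b$ of $c$. Take for $O$ the orbit of $b$, whose
members are incomparable because the automorphism has finite
order. The table with top entry $y$ is fixed, so its cells are
fixed. Thus $\partial^-b'=\partial^-b$ for all $b'\in O$, and (i)
gives $O=\{b\}$. It follows that an automorphism fixing a cell
fixes its facets, and so all its faces.

(iii) Every $k$-cell $b$ of $P$ occurs in a $k$-dimensional table
$y_b$ which agrees with $\at P$ below degree $k$. Indeed, by
downward induction, let $b$ occur in $\partial^\beta b'$,
decompose $y_{b'}$ around $b'$ as in \eqref{whisker}, and take
$y_b=d_k^\beta u_k$.

Now decompose a table containing the top cell around that cell.
Suppose that, for some $k$, either $v_k$ or $w_k$ contains a
$k$-cell $b$, and take the least such $k$. Then $u_{k-1}=\at P$,
so $v_k\circ_{k-1}y_b\circ_{k-1}w_k$ is defined. It contains $b$
twice, contrary to (i). So all $v_k$ and $w_k$ are identities.
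\end{proof}

A \emph{family} $\cP$ is a non-empty class of shapes closed under
isomorphisms and faces. We regard it as a category whose maps are
the inclusions of faces, and by (ii) we may identify isomorphic
shapes. A \emph{stratified space} on $\cP$ is a presheaf $X$
together with, for each $P$ of positive dimension, a union of
components of $X(P)$ whose points are called \emph{thin}.
Morphisms preserve thin elements.

If all the shapes $[a]$ of a complex $K$ lie in $\cP$, put
$X(K)=\lim_a X([a])$. This construction takes unions of
subcomplexes to pullbacks. For a morphism $g:K\to L$, an element
of $X(K)$ is \emph{$g$-thin} if it is thin on every cell killed by
$g$. These elements form a subspace $X_g(K)$. The shapes of $L$
need not lie in $\cP$.

A \emph{shell} is an element of some $X(\partial Q)$. If $F$ is a
facet of $Q$, let $\Lambda=\partial Q\setminus\{F\}$; an element
of $X(\Lambda)$ is a \emph{horn} opposite $F$. It is
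\emph{admissible} if it is $g$-thin for some morphism $g:Q\to L$
such that
\[
g\at Q=g\at F .
\]

\noindent\textbf{Definition.} A \emph{$T$-complex} on $\cP$ is a
stratified space such that:
\begin{enumerate}[(T1)]
\item every admissible horn has a unique thin filler;
\item if all facets of an admissible horn are thin, then so is the
remaining facet of its thin filler.
\end{enumerate}

The \emph{nerve} of $\C$ is given by $N\C(P)=\Map(\nu P,\C)$, an
element being thin if it takes $\at P$ to a trivial arrow. By (A),
$N\C(K)=\Map(\nu K,\C)$. Moreover, the fillers of a shell $s$ on
an $n$-dimensional shape $P$ correspond to the $n$-arrows from
$s\,d_{n-1}^-\at P$ to $s\,d_{n-1}^+\at P$.

\begin{prop}\label{sound}
$N\C$ is a $T$-complex on every family.
\end{prop}

\begin{proof}
Let $x$ be a horn opposite $F$, admissible by virtue of $g$. Let
$F$ have dimension $n$ and occur in $\partial^\alpha Q$. Decompose
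$u_n=d_n^\alpha\at Q$ around $F$ as in \eqref{whisker}. By Lemma
\ref{tables}(i), the tables $v_k$, $w_k$ and
$u'=d_n^{-\alpha}\at Q$ lie in $\nu\Lambda$.

We have $gu_n=g\at F$. Suppose that $gu_k=g\at F$. The negative
entry of $u_k$ in degree $k$ is $(v_k)_k+F_k^-+(w_k)_k$, so $g$
kills the $k$-cells of $v_k$ and $w_k$. Then $gv_k$ and $gw_k$ are
identities, and $gu_{k-1}=g\at F$. By downward induction, $x(v_k)$
and $x(w_k)$ are trivial $k$-arrows for all $k$.

Composition with these arrows is therefore an equivalence $W$ from
the space of fillers of $F$ to the space of $n$-arrows parallel to
$x(u')$, and it preserves and reflects triviality. A thin filler
of $x$ is a filler $\phi$ of $F$ together with a trivial
$(n+1)$-arrow between $W\phi$ and $x(u')$. This proves (T1). If
the facets of the horn are thin, then $x(u')$ is trivial, and so
is $\phi$.
\end{proof}

Let $g:K\to L$ be a morphism. We call $K$ a \emph{$g$-expansion}
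of a subcomplex $K'$ if it is reached from $K'$ through a chain of
subcomplexes, each step adding a cell $Q$ and a facet $F$ of $Q$
with $g\at Q=g\at F$.

\begin{lemma}\label{expand}
If $X$ is a $T$-complex and $K$ is a $g$-expansion of $K'$, then
$X_g(K)\to X_g(K')$ is an equivalence.
\end{lemma}

\begin{proof}
Each step fills an admissible horn, and $g$ kills $Q$. If $g$ also
kills $F$, then $g\at Q=g\at F$ shows that it kills every facet of
$Q$, and the filler is thin on $F$ by (T2).
\end{proof}

\section{Contractions and folding}

A shape $P$ is \emph{contractible} if the inclusion
$P\to1\star P$ has a retraction. Equivalently, there are a vertex
$o$ and a homomorphism $h$ of degree one, taking cells to
non-negative chains, such that
\begin{equation}\label{contr}
\partial ha+h\partial a=a-\epsilon(a)\,o ,
\end{equation}
where $\epsilon$ vanishes in positive degrees. Such contractions
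were used for orientals in \cite{AM15}; compare the expansions of
\cite{ALM}. Because $h$ must be non-negative, the condition is
stronger than topological contractibility.

\begin{lemma}\label{examples}
Cones are contractible. Retracts, tensor products, joins and
suspensions of contractible shapes are contractible.
\end{lemma}

\begin{proof}
For a cone use the map $\Delta^1\star K\to\Delta^0\star K$. If $P$
is a retract of $Q$, use $1\star P\to1\star Q\to Q\to P$. For a
join use $(1\star P)\star Q\to P\star Q$. For a tensor product put
$h(a\otimes b)=ha\otimes b+\epsilon(a)\,o\otimes hb$. The
suspension $\Sigma P$ has vertices $0,1$ and a cell $\Sigma a$ of
one higher dimension for each cell $a$. Put $h(0)=0$,
$h(1)=\Sigma o$ and $h\Sigma a=\Sigma ha$.
\end{proof}

For the rest of this section $J$ denotes either the cone or the
cylinder functor. We embed $K$ in $JK$ as the base of the cone, or
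as the end $1\otimes K$ of the cylinder. Collapsing the other end
gives a morphism $I\otimes K\to1\star K$, so in both cases a
contractible shape $P$ has a retraction $r:JP\to P$.

\begin{lemma}\label{degree}
Let $P$ be contractible and of positive dimension. Exactly one
facet $G\neq P$ of $JP$ is not killed by $r$. It lies in
$J\partial P$, and $r\at{JP}=r\at G=\at P$.
\end{lemma}

\begin{proof}
The top cell of $P$ occurs in the table $r\at{JP}$, which is
therefore $\at P$ by Lemma \ref{tables}(iii). So exactly one facet
of each sign survives, and each is mapped to the top cell. The
positive one is $P$; call the negative one $G$. In a cylinder the
end $0\otimes P$ is killed, so in both cases $G$ lies in
$J\partial P$. Finally apply Lemma \ref{tables}(iii) to $r\at G$.
\end{proof}

To deal with the extra end of a cylinder we need constant
elements. Write $\pr:I^k\otimes K\to I^k$ for the projection. For
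a $T$-complex of sets on a family closed under cylinders, consider
the following axiom, which involves only cubes:
\begin{enumerate}
\item[(T3)] a $\pr$-thin element of $X(I^k\otimes I)$ has equal
faces on $I^k\otimes0$ and $I^k\otimes1$.
\end{enumerate}
By (C), $I^k\otimes I$ is a $\pr$-expansion of either end. So in a
nerve the $\pr$-thin elements are those which factor through
$\pr$, and nerves satisfy (T3).

\begin{lemma}\label{constant}
Assume {\rm(T3)}, and let $K$ be a non-empty connected subcomplex
of a shape of the family. Then restriction to a vertex of $K$ is a
bijection $X_{\pr}(I^k\otimes K)\to X(I^k)$, independent of the
vertex. This applies to all shapes, and to the boundaries of
shapes of dimension at least two.
\end{lemma}

\begin{proof}
The tables $y_b$ in the proof of Lemma \ref{tables} show that each
edge of a shape $P$ lies on a path from $P_0^-$ to $P_0^+$. Hence
$P$ is connected, and so are $\partial P$ and each $\Lambda$ when
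$\dim P\geqslant2$.

The assertion for a connected $K$ follows from the assertion for
its shapes, and for these we use induction on dimension. Dimension
one is (T3). In higher dimensions $I^k\otimes P$ is a
$\pr$-expansion of $I^k\otimes\Lambda$: add the pairs
$a\otimes F$, $a\otimes P$ in order of the dimension of $a$. Now
use Lemma \ref{expand} and the assertion for $\Lambda$.
\end{proof}

\begin{theorem}\label{fold}
Let $\cQ$ be a family closed under $J$, and let $P\notin\cQ$ be a
contractible shape whose proper faces lie in $\cQ$. Let $X$ be a
$T$-complex on the family
\[
\cQ'=\cQ\cup\{J^kP:k\geqslant0\}.
\]
If $J$ is the cylinder, assume that the setting is strict and that
{\rm(T3)} holds. Then every equivalence $\theta:X\simeq N\C$ of
stratified spaces on $\cQ$ extends to one on $\cQ'$, naturally in
$(X,\C,\theta)$.
\end{theorem}

\begin{proof}
Since $\cQ$ contains $1$ and $I$, we have $\dim P\geqslant2$. For
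any complex $K$, $J^kK$ is $\Delta^{k-1}\star K$ or
$I^k\otimes K$. The faces of $\Delta^{k-1}$ (including the empty
one) or of $I^k$ give standard copies of $J^jK$ in $J^kK$. Let
$J^{<k}K$ be the union of those with $j<k$.

The faces of $J^kP$ are the standard copies of the $J^jP$ and the
shapes of $J^k\partial P$. The latter lie in $\cQ$. The former do
not, since they have $P$ as a face. By Lemma \ref{tables}(ii) this
describes all the maps of $\cQ'$ with target $J^kP$.

Put $H=JP$ and $H^\circ=J\partial P$. For $R\in\cQ'$ define
\[
(R^+,R^\circ)=(J^kH,J^kH^\circ)\ \text{ if }R=J^kP,\qquad
R^+=R^\circ=R\ \text{ if }R\in\cQ .
\]
By the description just given, these are functors of $R$. There
are natural inclusions $R\subseteq R^+\supseteq R^\circ$ and a
natural retraction $r:R^+\to R$. All shapes of $R^\circ$ lie in
$\cQ$, so $\theta$ identifies $X(R^\circ)$ with $N\C(R^\circ)$. We
can therefore form the presheaf
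\[
E(R)=X_r(R^+)\times_{X(R^\circ)}N\C(R),
\]
in which $N\C(R)\to X(R^\circ)$ is composition with $r$.
Restriction to $R$ and the second projection give maps
\[
X\longleftarrow E\longrightarrow N\C .
\]
On $\cQ$ they are equivalences with composite $\theta$. The
construction is natural, so it remains to show that both maps are
equivalences at each $J^kP$ and that they match the thin elements.

We use induction on $k$. Both maps are then equivalences on
$\partial(J^kP)$, and it is enough to compare fibres over a point
of $E(\partial(J^kP))$. The operations $(-)^+$ and $(-)^\circ$
extend to subcomplexes of $J^kP$, preserving unions and
intersections. Such a point therefore consists of
\begin{itemize}
\item a shell $s\in N\C(\partial(J^kP))$,
\item an $r$-thin element of $X(J^{<k}H\cup J^k\partial P)$, and
\item an identification of this element with $sr$ on
$J^{<k}H^\circ\cup J^k\partial P$.
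\end{itemize}
For a cell $a$ of $H$ write $\bar a$ for the top cell of $J^k[a]$.
Let $G$ be as in Lemma \ref{degree}, and let $A$ be $J^kH^\circ$
with the cell $\bar G$ removed. Every cell of $H^\circ$ other than
$G$ is mapped by $r$ into $\partial P$. So $r$ maps $A$ into
$\partial(J^kP)$, and $sr$ is an $r$-thin element of $X(A)$.
Gluing it to the given element, we obtain
\[
b\in X_r(B),\qquad B=J^{<k}H\cup A .
\]
In the cylinder case $r$ acts on $I^k\otimes0\otimes P$ as the
projection to $I^k$. By Lemma \ref{constant}, $b$ has a unique
$r$-thin extension over the top cell of this face, and we include
that cell in $B$. In both cases the cells of $J^kH$ outside $B$
are now $\bar P$, $\bar G$ and $\bar H$. By Lemma \ref{degree} and
(C),
\begin{equation}\label{three}
r\at{\bar H}=r\at{\bar G}=r\at{\bar P}=\at{\bar P}.
\end{equation}

Let $U$ be the space of $r$-thin extensions of $b$ to $J^kH$. Let
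$V_P$ and $V_G$ be the spaces of fillers in $X$ of the shells
which $b$ assigns to $\bar P$ and $\bar G$, and let $V$ be the
space of fillers of $s$ in $N\C$. The maps of fibres which we have
to examine are
\[
V_P\longleftarrow U\times_{V_G}V\longrightarrow V .
\]
By \eqref{three}, $J^kH$ is an $r$-expansion both of
$B\cup\{\bar P\}$ and of $B\cup\{\bar G\}$. Hence $U\to V_P$ and
$U\to V_G$ are equivalences. Also $V\to V_G$ is an equivalence: by
\eqref{three} and $\theta$, both spaces consist of the arrows of
$\C$ with the source and target prescribed by $s$. So both maps of
fibres are equivalences.

Finally let $(z,y)$ be a point of $E(J^kP)$. The map $r$ kills
$\bar H$ and all its facets other than $\bar P$ and $\bar G$,
since these are either copies of $J^{k-1}H$ or of the form
$\bar F$ with $F$ killed. The horns of $z$ opposite $\bar P$ and
$\bar G$ are both admissible. By (T2), $z$ is thin on $\bar P$ if
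and only if it is thin on $\bar G$. By \eqref{three}, this happens
if and only if $y$ is thin.
\end{proof}

\section{Thin structures and cones}

We first recall the simplicial theory. In a stratified simplicial
set or space the degenerate simplices are required to be thin. Let
$\Delta^n_k$ be the $n$-simplex in which the faces containing
$\{k-1,k,k+1\}\cap[n]$ are thin. The \emph{horn condition} asks
that the $k$th horn of $\Delta^n_k$ have unique fillers. The
\emph{thinness condition} asks that, for a map from $\Delta^n_k$,
the $k$th facet be thin whenever all the others are.

The \emph{saturation condition} of \cite{OR20,Lou} is the
two-out-of-six rule for thin elements. It asks for extensions
along
$\Delta^i\star\Delta^3_{\mathrm{eq}}\star\Delta^j\to
\Delta^i\star\Delta^3_\sharp\star\Delta^j$ for $i,j\geqslant-1$.
Here all faces of positive dimension are thin in
$\Delta^3_\sharp$, while in $\Delta^3_{\mathrm{eq}}$ only $02$,
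$13$ and the faces of dimension at least two are thin. This
condition does not refer to degeneracies.

\begin{theorem}[Verity, Loubaton]\label{known}
The Street nerve $\C\mapsto\Map(\nu\Delta^\bullet,\C)$, with its
thin simplices, is an equivalence
\begin{enumerate}[\rm (i)]
\item from strict $\omega$-categories to stratified simplicial
sets which satisfy the horn and thinness conditions for $0<k<n$
and whose thin edges are degenerate;
\item from $(\infty,\infty)$-categories to stratified simplicial
spaces which satisfy the horn, thinness and saturation conditions.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 266]{Ver}. For (ii), the theorem of
\cite{Lou} gives an equivalence $\Phi$; see \cite{OR20} for the
passage from sets to spaces. It may be taken to be the functor of
\cite{OR23}, which sends objects of $\Theta$ to their Street
nerves, and it matches $(\infty,n)$-categories with the objects
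that are thin above dimension $n$. To identify $\Phi$ with the
Street nerve, map objects of $\Theta$ into the Street nerve of
$\nu\Delta^n$. By (i), this nerve is $\Phi(\nu\Delta^n)$. By
\cite{Mae} it is also the reflection of $\Delta^n$, so
$(\Phi\C)_n=\Map(\nu\Delta^n,\C)$. An $n$-simplex is thin exactly
when it lies in the largest subobject that is thin above dimension
$n-1$, that is, when its top arrow is an equivalence.

Every family $\cP$ closed under cones contains the simplices.
Write $\cT(\cP)$ for the category of $T$-complexes in the strict
setting, and for the $\infty$-category of $T$-complexes with
saturated simplicial part in the weak setting. We say that $\cP$
has the strict or weak \emph{Street--Roberts property} if $N$ is
an equivalence onto $\cT(\cP)$ in that setting.

We must first recover the degeneracies. For undirected complexes
this idea goes back to \cite{RS,Jon}.

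\begin{prop}\label{simplices}
The family of simplices has both Street--Roberts properties.
\end{prop}

\begin{proof}
Let $X\in\cT(\{\Delta^n\})$. A monotone surjection
$\sigma:[m]\to[n]$ gives a morphism $\Delta^m\to\Delta^n$. It
kills the faces on which $\sigma$ is not injective, and by (C) we
have $\sigma\at S=\at{\sigma(S)}$ for each face $S$. The simplex
$\Delta^m$ is a $\sigma$-expansion of any section of $\sigma$. To
see this, add the remaining vertices $v$ one at a time. Let $w$ be
the vertex of the section over $\sigma(v)$, and pair each new face
$S\not\ni w$ with $S\cup\{w\}$, in order of dimension. Thus every
section gives an equivalence $X_\sigma(\Delta^m)\to X(\Delta^n)$.

Let $U_n$ be the semisimplicial set of all monotone maps into
$[n]$, the non-injective ones being thin. Define a simplicial
space by $\tilde X_n=\Map(U_n,X)$, using stratified maps. Let
$\mathcal I$ be the category of monotone surjections onto $[n]$
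and monotone injections over $[n]$. It is isomorphic to
$\Delta_{\mathrm{inj}}^{n+1}$, and so is weakly contractible.

The presheaf $U_n$ is the homotopy colimit over $\mathcal I$ of
the simplices $\Delta^m$. Indeed the fibre over $\tau:[k]\to[n]$
is the classifying space of a product of $n+1$ categories. The
$i$th is the category of objects of $\Delta_{\mathrm{inj}}$ under
$\tau^{-1}(i)$, or $\Delta_{\mathrm{inj}}$ itself if that set is
empty, and so is weakly contractible. Hence
$\tilde X_n=\lim_{\mathcal I}X_\sigma(\Delta^m)$. All maps in this
diagram are equivalences, so $\tilde X_n\simeq X(\Delta^n)$.
Degenerate simplices of $\tilde X$ are thin by construction. Thin
edges are degenerate, since there is a unique thin edge with a
given source.

For $0<k<n$ let $g$ be the endomorphism of
$\Delta^n=\Delta^{k-2}\star\Delta^2\star\Delta^{n-k-2}$ which acts
on the middle factor by $02\mapsto01+12$ and $012\mapsto0$, fixing
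the other cells. For $k=0$ or $n$ let $g$ be the degeneracy
identifying $k$ with its neighbour. In each case $g$ kills exactly
the thin faces of $\Delta^n_k$. By (C), $g\at{\Delta^n}=g\at F$,
where $F$ is the $k$th facet. So (T1) and (T2) give the horn and
thinness conditions. By Theorem \ref{known}, $\tilde X$ is the
Street nerve of an object $\gamma X$, and $X\simeq N\gamma X$
naturally.

Conversely $N\C$ lies in $\cT(\{\Delta^n\})$ by Proposition
\ref{sound} and Theorem \ref{known}. The simplicial operators of
the Street nerve define a natural map from it to
$\widetilde{N\C}$. In each degree this is a section of the
equivalence found above, so $\C\simeq\gamma N\C$.
\end{proof}

\begin{theorem}\label{main}
Let $\cP$ be a family closed under cones, and consider the
conditions:
\begin{enumerate}[\rm (i)]
\item every shape of $\cP$ is contractible;
\item $\cP$ has the strict Street--Roberts property;
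\item $\cP$ has the weak Street--Roberts property.
\end{enumerate}
Then {\rm(i)} implies {\rm(ii)} and {\rm(iii)}. The three
conditions are equivalent if the shapes of $\cP$ which are not
cones have bounded dimension, and in particular if $\cP$ is
generated under faces and cones by finitely many shapes.
\end{theorem}

\begin{proof}
For $X\in\cT(\cP)$ let $\gamma X$ be the higher category
determined by the simplicial part of $X$. By Proposition
\ref{simplices}, $\gamma N\simeq\mathrm{id}$, and there is a
natural equivalence $X\simeq N\gamma X$ on simplices.

Assume (i). There are countably many shapes, so we can list those
of $\cP$ in a sequence in which each follows its proper faces.
Start from the simplices and adjoin in turn each shape not yet
present, together with its iterated cones. Theorem \ref{fold}
extends the natural equivalence at each step. In the limit we get
$N\gamma\simeq\mathrm{id}$, which proves (ii) and (iii).

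Now assume the bound on dimensions, and suppose that (i) fails.
Cones are contractible, so there is a non-contractible shape $P$
of greatest dimension. Let $Y=N\nu P$. As $\nu P$ has no
invertible arrows except identities, $Y$ is the same stratified
set in both settings.

The identity map of $P$ is an element of $Y(P)$ which is not thin.
Nor is it a proper face of any element of $Y$. For such an element
would make $P$ a retract of a shape of higher dimension, and then
$P$ would be contractible by Lemma \ref{examples}. Deleting this
one element therefore leaves a stratified subset $X\subset Y$
which contains every simplex and every thin element of $Y$. So
$X\in\cT(\cP)$, and $\gamma$ takes the proper inclusion $X\to Y$
to an equivalence. If $N$ were an equivalence, $\gamma$ would be
its inverse, and this would be impossible.
\end{proof}

\begin{corollary}
\begin{enumerate}[\rm (i)]
\item The smallest family closed under tensor products, joins and
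suspensions has both Street--Roberts properties. So does each of
its subfamilies closed under cones, such as the family of convex
polytopes obtained from a point by products and joins.
\item The shapes all of whose faces are contractible form the
largest cone-closed family in which every cone-closed subfamily
has the strict (equivalently, the weak) Street--Roberts property.
\end{enumerate}
\end{corollary}

\begin{proof}
The shapes all of whose faces are contractible are closed under
the three operations, by Lemma \ref{examples}. This gives (i). For
maximality in (ii), apply Theorem \ref{main} to the family
generated by a single shape.
\end{proof}

\begin{prop}\label{pyramid}
There is an oriented square pyramid which is a non-contractible
shape. The family which it generates under faces and cones has
neither Street--Roberts property.
\end{prop}

\begin{proof}
Take base vertices $p,a,z,c$ in cyclic order and apex $v$, and
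write $xy$ for an edge from $x$ to $y$. Orient the facets and the
top cell by
\begin{gather*}
T_1:az\Rightarrow av+vz,\qquad T_2:pa+av\Rightarrow pv,\qquad
S:pa+az\Rightarrow pc+cz,\\
T_3:cz\Rightarrow cv+vz,\qquad T_4:pc+cv\Rightarrow pv,\qquad
P:T_1+T_2\Rrightarrow S+T_3+T_4 .
\end{gather*}
Both sides of $P$ run from $pa+az$ to $pv+vz$. All the generating
relations are respected by the linear order
\[
p,\ pa,\ a,\ az,\ T_1,\ av,\ T_2,\ P,\ S,\ pc,\ c,\ cz,\ T_3,\ cv,\
T_4,\ pv,\ v,\ vz,\ z,
\]
so $P$ is a shape.

Suppose that $(o,h)$ satisfies \eqref{contr}. For a vertex $x$,
the chain $hx$ is a directed path from $o$ to $x$. So $o=p$,
$ha=pa$ and $hc=pc$, and $hv$ is one of $pa+av$, $pc+cv$, $pv$.
Further,
\[
\partial h(av)=pa+av-hv,\qquad\partial h(cv)=pc+cv-hv .
\]
On $1$-chains, let $\lambda$ be the sum of the coefficients of
$pc$ and $pv$, and let $\mu$ be the sum of the coefficients of
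$av$ and $pv$. Both are non-negative on the boundary of every
facet. Applying $\lambda$ to the first equation gives $hv=pa+av$.
Applying $\mu$ to the second gives $hv=pc+cv$, a contradiction.
\end{proof}

\noindent\textbf{Remark 1.} The criterion is effective, because
\eqref{contr} has at most one non-negative solution even over
$\mathbb Q$. Regard $\epsilon$ as a differential to degree $-1$,
and $o$ as the value of $h$ there. A non-negative cycle of
positive dimension is zero, as one sees by considering a minimal
cell in it. Since $\partial hha=hh\partial a$, induction gives
$hh=0$. If two solutions $h,h'$ agree below the dimension of $a$,
then $z=ha-h'a$ is a cycle, and
$z=-\partial hh'a=\partial h'ha$. So $hh'a+h'ha$ is a non-negative
cycle, both its terms vanish, and $z=0$. Contractibility can thus
be decided by solving one linear programme and checking that the
solution is integral.

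\section{Thin structures and cylinders}

In this section the setting is strict. On cubes, (T3) does not
follow from (T1) and (T2). For an example, put $X(I^n)=\mathbb Z$,
let the $0$-faces of $m$ be $m$ and its $1$-faces be $m+1$, and
declare every element of positive dimension thin.

To reduce cubes to cones we regard a cone as a quotient of a
cylinder, as is done for simplices in \cite{KLW}. Let $\cK$ be the
family of shapes $\Delta^{a-1}\star I^b$ with $a,b\geqslant0$. It
is closed under cones, and its members are contractible.

\begin{lemma}\label{cubes}
A $T$-complex $X$ on the cubes which satisfies {\rm(T3)} extends,
functorially, to a $T$-complex $X'$ on $\cK$.
\end{lemma}

\begin{proof}
For $R=\Delta^{a-1}\star I^b$ and $n=a+b$, iterating the collapse
$I\otimes K\to1\star K$ gives a morphism $q:I^n\to R$. (A simplex
of positive dimension has two such expressions, with $b=0$ and
$b=1$, and they give the same $q$.) Put $X'(R)=X_q(I^n)$, with
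thin elements inherited from $X$.

Write the cells of $I^n$ as words in $0,1,e$. Words with no $0$ in
the first $a$ places are mapped bijectively to the cells of $R$
outside $\Delta^{a-1}$. Any other word has the form $u0t$, with
its first $0$ in a place $i\leqslant a$. It is killed if $t$
contains an $e$. Otherwise it is mapped to the face of
$\Delta^{a-1}$ spanned by the place $i$ and the places of the
letters $e$ in $u$.

By Lemma \ref{constant}, a $q$-thin element has the same value on
all the cells mapped to a given cell $c$ of $R$. On each of them
$q$ restricts to the map $q$ of the shape $[c]$. This defines the
face maps of $X'$.

For a subcomplex $K$ of $R$, let $\tilde K$ be the largest
subcomplex of $I^n$ which $q$ maps into $K$. Then
$X'(K)=X_q(\tilde K)$, because Lemma \ref{constant} supplies a
unique value on each killed cell $u0t$, compatibly with faces.
Each facet $F$ of $R$ is the image of exactly one facet $\tilde F$
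of $I^n$, and if $K=\partial R\setminus\{F\}$ then
$\tilde K=\partial I^n\setminus\{\tilde F\}$. By Lemma
\ref{tables}(iii), $q\at{I^n}=\at R$ and $q\at{\tilde F}=\at F$.
So a horn of $X'$ which is admissible by virtue of $g$ is a horn
of $X$ which is admissible by virtue of $gq$, and the two have the
same thin fillers. Each facet of the cubical horn is killed by $q$
or lies over a facet in $K$. Thus (T1) and (T2) pass from $X$ to
$X'$.
\end{proof}

\begin{theorem}\label{cyl}
Let $\cP$ be a family of contractible shapes closed under
cylinders. Then $N$ is an equivalence from strict
$\omega$-categories to the $T$-complexes on $\cP$ which satisfy
{\rm(T3)}.
\end{theorem}

\begin{proof}
Restrict such a $T$-complex $X$ to the cubes, and extend the
result to $\cK$ by Lemma \ref{cubes}. By Theorem \ref{main},
$X'\cong N\gamma X$ for an $\omega$-category $\gamma X$ depending
functorially on $X$. So $X\cong N\gamma X$ naturally on cubes.
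Adjoin the other shapes of $\cP$ one at a time, with their
iterated cylinders. Theorem \ref{fold} extends the isomorphism to
all of $\cP$.

Conversely, composition with $q$ gives a morphism
$N\C\to(N\C)'$ on $\cK$ which is the identity on cubes. It is the
nerve of a natural $\omega$-functor $\C\to\gamma N\C$. This is an
isomorphism, because every globe is a retract of a cube
\cite{AABS}.
\end{proof}

\noindent\textbf{Remark 2.} For the cubes themselves, Theorem
\ref{cyl} is a variant of Steiner's answer \cite{St06} to the
question in \cite{Hig}, with (T3) in place of his condition on
shells. We have not proved a converse to Theorem \ref{cyl}, nor a
weak form of it. The argument for necessity in Theorem \ref{main}
does not carry over, since every shape is a retract of its
cylinder.

\end{document}
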